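\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Oi}{\Omega^{\infty}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

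\begin{document}

\title[Homotopy type of a redundant arrangement]{Homotopy type of the complement of a redundant subspace arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy type of the complement of a complex subspace arrangement becomes a combinatorial invariant when every subspace is replaced by its $m$-th power, with $m$ sufficiently divisible in terms of the rank alone. For line arrangements every even $m$ works. The resulting finite complex gives the $\ell$-adic homotopy type over any algebraically closed field, and it exists for every matroid.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field and $\mc A$ a finite set of vector subspaces of $V=k^n$ which contains $V$ and is stable under intersection. We write $M(\mc A)$ for the complement of the union of its proper members. The \emph{type} of $\mc A$ is the pair $(L,\rho)$, where $L$ is $\mc A$ ordered by reverse inclusion and $\rho$ is the codimension. The largest value of $\rho$ is the \emph{rank}. Our subject is the extent to which the type determines the homotopy type of $M(\mc A)$.

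For $k=\C$ the type determines the homology \cite{GM}, the stable homotopy type \cite{ZZ}, the cohomology ring \cite{DGM,dLS} and the rational homotopy type \cite{DCP,Y}. Chatzistamatiou computed the \'etale cohomology ring from the type, for any $k$ \cite{Ch}. But Rybnikov found two hyperplane arrangements of rank three with the same type and different fundamental groups \cite{Ry}; see \cite{DS} for the question in the setting of subspaces. The general integral results known to us use more than the type: an oriented matroid or similar sign data \cite{Sa,BZ,CL}, or a deformation of one arrangement into the other \cite{Ra}.

We show that the failure is a torsion phenomenon, with an exponent bounded in terms of the rank. Following \cite{CCX}, we call
$$
\mc A^m=\{A^m\subset V^m;\ A\in\mc A\}
$$
a \emph{redundant} arrangement. Its type is $(L,m\rho)$. The braid arrangement gives the configuration spaces of $\C^m$, and for $k=\C$ the space $M(\mc A^2)$ is the complement of the quaternionic arrangement $\mc A\otimes_{\C}\mathbb H$.

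The method is to attach to every $A\in\mc A$ the Thom spectrum of its normal space. These spheres multiply under transverse intersection, and two such systems differ by an element of a finite group (Sections \ref{sec1}, \ref{sec2}). In large codimension the system determines the stable homotopy types of all localizations of $\mc A$, together with their transverse diagonals (Section \ref{sec3}). The main step is that these stable data determine the spaces themselves (Section \ref{sec4}). Since passing from $\mc A$ to $\mc A^m$ raises the system to its $m$-th power, the theorem follows (Section \ref{sec5}).

The statement needs some notation. Fix $r\ge3$, let $e_i$ be the exponent of the stable homotopy group $\pi_i^s$ of spheres, and put
$$
N(r)=e_1e_2\cdots e_{r-2}.
$$
Thus $N(3)=2$, $N(4)=4$ and $N(5)=N(6)=N(7)=96$. A \emph{ranked lattice} is a finite lattice $L$, with least element $0$ and greatest element $1\ne0$, together with a strictly increasing function $\rho\colon L\to\Z$ such that $\rho(0)=0$ and
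$$
\rho(x\vee y)+\rho(x\wedge y)\le\rho(x)+\rho(y).
$$
Types of arrangements are examples. So are the lattices of flats of matroids with their rank functions, which we call \emph{geometric}. An integer $a$ is \emph{large} if $a\ge r$, or if $(L,\rho)$ is geometric and $2a>r$.

\begin{thm*}
Let $(L,\rho)$ be a ranked lattice with $\rho(1)\le r$. For every large multiple $m$ of $N(r)$ there is a simply connected finite CW complex $K_m(L,\rho)$ with the following properties.
\begin{itemize}
\item[(i)] For every complex arrangement $\mc A$ of type $(L,\rho)$ there is a homotopy equivalence $M(\mc A^m)\simeq K_m(L,\rho)$.
\item[(ii)] For every arrangement $\mc A$ of type $(L,\rho)$ over an algebraically closed field $k$, and every prime $\ell$ invertible in $k$, the $\ell$-adic homotopy type of $M(\mc A^m)$ is the $\ell$-completion of $K_m(L,\rho)$.
\item[(iii)] If $(L,\rho)$ comes from a matroid, realizable or not, then the integral cohomology ring of $K_m(L,\rho)$ is its Orlik--Solomon algebra, with generators in degree $2m-1$.
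\end{itemize}
Moreover, there is a finite abelian group $J(L,\rho)$, killed by $N(r)$, such that the following holds for every large $a$.
\begin{itemize}
\item[(iv)] A complex arrangement $\mc B$ of type $(L,a\rho)$ has an invariant in a torsor under $J(L,\rho)$ which determines the homotopy type of $M(\mc B)$. After inverting the primes $p\le(r+1)/2$, all these complements are homotopy equivalent. For $\ell>(r+1)/2$, all arrangements of type $(L,a\rho)$ over algebraically closed fields of characteristic $\ne\ell$ have the same $\ell$-adic homotopy type.
\end{itemize}
\end{thm*}

A positive multiple of $N(r)$ is automatically large if $r\ge4$ or if $(L,\rho)$ is geometric. In particular we have the following, which fails for $m=1$ by \cite{Ry}.

\begin{cor*}
If $\mc A$ and $\mc B$ are arrangements of lines in $\mathbb P^2(\C)$ with the same combinatorics, viewed as arrangements of planes in $\C^3$, then $M(\mc A^m)\simeq M(\mc B^m)$ for every even $m$. For example, their quaternionic complements are homotopy equivalent.
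\end{cor*}

We use the language of $\infty$-categories \cite{HA}, so limits and colimits are homotopy limits and colimits. A space or spectrum is \emph{$n$-connective} if $\pi_i=0$ for $i<n$.

\section{Transverse families in a lattice}\label{sec1}

\subsection{}
Fix a ranked lattice $(L,\rho)$ with $\rho(1)\le r$, and put $L^+=L-\{0\}$. A finite family $\sigma$ of elements of $L^+$ is \emph{transverse} if $\rho(\bigvee\sigma)=\sum_{y\in\sigma}\rho(y)$. This notion is the same for $\rho$ and $a\rho$.

A transverse family stays transverse when a member $y$ is replaced by a transverse family, possibly empty, of elements $\le y$. Indeed, let $z\le y$ be the join of the new members and $v$ the join of the remaining old ones. Subadditivity forces $\rho(v)$ to be the sum of the ranks of the latter, and $\rho(y\vee v)=\rho(y)+\rho(v)$. Submodularity for $y$ and $z\vee v$ then gives
$$
\rho(z\vee v)\ge\rho(y\vee v)+\rho(z)-\rho(y)=\rho(z)+\rho(v).
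$$
In particular, any two members of a transverse family are transverse and have meet $0$.

\subsection{}\label{posets}
Let $P$ be the set of transverse families, the empty one included. We write $\sigma\le\tau$ if every member of $\sigma$ lies below a member of $\tau$, and we identify $x\in L^+$ with $\{x\}\in P$. By the preceding remark
$$
P_{\le\tau}=\prod_{y\in\tau}P_{\le y},
$$
and the non-zero elements $y\wedge z$, for $y\in\sigma$ and $z\in\tau$, form a greatest lower bound of $\sigma$ and $\tau$. Since $P$ is finite and has a greatest element, it is a lattice.

Let $D(x)\subset P$ consist of the families with join $x$, and put $D(0)=\{\emptyset\}$. For $x\ne0$ the greatest element of $D(x)$ is $x$. The number of members decreases strictly along a chain in $D(x)$, so
\begin{equation}\label{dimD}
\dim D(x)\le\rho(x)-1 .
\end{equation}

\subsection{}
We define two coloured operads $\mc D\subset\mc O$ with set of colours $L^+$. In $\mc O$ there is one operation $(y_1,\dots,y_n)\to x$ if the $y_i$ are transverse and $\le x$, and none otherwise. Here $n=0$ is allowed. The suboperad $\mc D$ consists of the operations with $\bigvee y_i=x$. A functor from $L^+$ to commutative algebras is in particular an $\mc O$-algebra.

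Put $I_x=P_{\le x}$ in the case of $\mc O$ and $I_x=D(x)$ in the case of $\mc D$, and let $I_x^\circ=I_x-\{x\}$. An algebra $E$ gives a functor $\sigma\mapsto E_\sigma=\bigotimes_{y\in\sigma}E_y$ on $I_x$. When it makes sense we set
$$
\partial_xE=\colim_{\sigma\in I_x^\circ}E_\sigma,\qquad Q_xE=\operatorname{cofibre}(\partial_xE\to E_x).
$$
For a down-set $\Gamma\subset L^+$ we denote by $\Alg_\Gamma$ the algebras over the full suboperad on $\Gamma$. The next lemma allows us to construct algebras, and maps between them, one colour at a time.

\begin{lemma}\label{extension}
Let $\mc C$ be a symmetric monoidal $\infty$-category which is small or presentably symmetric monoidal. Let $x$ be maximal in a down-set $\Gamma$, and put $\Gamma'=\Gamma-\{x\}$. For either operad the functor
$$
\Alg_\Gamma(\mc C)\to\Alg_{\Gamma'}(\mc C)\times_{\Fun(I_x^\circ,\mc C)}\Fun(I_x,\mc C)
$$
is an equivalence.
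\end{lemma}

\begin{proof}
The small case reduces to the presentable one by the symmetric monoidal Yoneda embedding. The right side is then the category of pairs consisting of $E'\in\Alg_{\Gamma'}(\mc C)$ and a map $\partial_xE'\to C$ in $\mc C$. On both sides the forgetful functor to $\mc C^\Gamma$ is conservative, preserves sifted colimits and has a left adjoint \cite[\S\S3.1.3, 3.2.2, 3.2.3]{HA}. By \cite[4.7.3.16]{HA} it suffices to check that free objects go to free objects.

Let $F$ be the free algebra on $(M_y)_{y\in\Gamma}$. The members of a transverse family are distinct, so no symmetric groups intervene, and $F_x=\coprod_{\tau\in I_x}M_\tau$. More generally $F_\sigma$ is the coproduct of the $M_\tau$ with $\tau\le\sigma$ in $I_x$. Hence $\partial_xF=\coprod_{\tau\in I_x^\circ}M_\tau$ and $F_x=\partial_xF\amalg M_x$. This is the free object on the right side.
\end{proof}

\section{Thom algebras}\label{sec2}

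\subsection{}
Let $\Lambda$ be a subring of $\Q$ or the ring $\Z_\ell$. The word \emph{local} refers to $\Lambda$-localization in the first case and to $\ell$-completion in the second \cite{BK}. We work in the stable $\infty$-category of local spectra, with the localized smash product $\otimes$ and unit $\Sph$.

A local spectrum is \emph{finite} if it is a finite iterated extension of spheres. It has \emph{degrees in $[u,v]$} if it is such an extension of spheres $\Sph^{-i}$ with $u\le i\le v$. If $E$ has degrees $\ge u$ and $F$ has degrees $\le v$, then the mapping spectrum $\hom(E,F)$ is $(u-v)$-connective.

\subsection{}
Let $\Pic_\Lambda$ be the $\infty$-groupoid of pairs $(T,o)$, where $T\simeq\Sph^{-2n}$ for some $n\in\Z$ and $o$ is a generator of the $\Lambda$-module $\pi_{-2n}T$. We call $n$ the degree. The lowest homotopy group is a symmetric monoidal functor on even spheres, with no signs. Therefore $\Pic_\Lambda$ is a grouplike $E_\infty$-space, with
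$$
\pi_0=\Z,\qquad\pi_1=0,\qquad\pi_i=\pi_{i-1}^s\otimes\Lambda\quad(i\ge2).
$$

\begin{definition}
A \emph{Thom algebra} is a $\mc D$-algebra in $\Pic_\Lambda$. Its degree is a function $L^+\to\Z$. The equivalence classes of Thom algebras form an abelian group $\Th(\Lambda)$ under the tensor product, which we write additively. We denote by $J(L,\rho)$ the subgroup of classes of degree $0$ in $\Th(\Z)$.
\end{definition}

\begin{proposition}\label{torsion}
Put $N=N(r)$.
\begin{itemize}
\item[(i)] The group $J(L,\rho)$ is finite and killed by $N$.
\item[(ii)] If $N$ is invertible in $\Lambda$, a class in $\Th(\Lambda)$ is determined by its degree.
\item[(iii)] There is $\theta\in\Th(\Z)$ of degree $N\rho$ with the following property. For every $\Lambda$ and every $t\in\Th(\Lambda)$ of degree $\rho$, the class $Nt$ is the image of $\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
For a connective spectrum $\pp$ let $\Th(\pp)$ be the set of classes of $\mc D$-algebras in $\Oi\pp$. This functor preserves finite products, so it is an additive functor to abelian groups. The group $\Th(H\Z)$ consists of the functions $L^+\to\Z$ which are additive on transverse families. It contains $\rho$.

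Let $\pp_\Lambda$ be the spectrum corresponding to $\tau_{\le r-1}\Pic_\Lambda$. The fibres of $\Pic_\Lambda\to\Oi\pp_\Lambda$ are $r$-connective, and $\dim D(x)\le r-1$. By Lemma \ref{extension} every algebra in $\Oi\pp_\Lambda$ lifts to $\Pic_\Lambda$, uniquely up to equivalence. Thus $\Th(\Lambda)=\Th(\pp_\Lambda)$.

Let $\qq_\Lambda$ be the fibre of $\deg\colon\pp_\Lambda\to H\Z$. Its homotopy groups are the finite groups $\pi_i^s\otimes\Lambda$ with $1\le i\le r-2$, placed in degree $i+1$. They vanish if $N$ is invertible, which proves (ii). By Lemma \ref{extension} an algebra of degree $0$ is built by finitely many extensions of maps from finite complexes to $\Oi\qq_\Lambda$. Hence $J(L,\rho)$ is finite.

Multiplication by $e_i$ is null on the corresponding Postnikov layer of $\qq_\Z$, so multiplication by $N$ is null on $\qq_\Z$. Therefore $N\cdot\mathrm{id}=s\circ\deg$ on $\pp_\Z$ for some map $s\colon H\Z\to\pp_\Z$. This completes the proof of (i).

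Let $\lambda\colon\pp_\Z\to\pp_\Lambda$ be the natural map. Its cofibre has finitely many non-zero homotopy groups. They lie in positive degrees and are finite of order invertible in $\Lambda$. So the cofibre has no non-zero map to $\qq_\Lambda$ or to $H\Z$, hence none to $\pp_\Lambda$. The endomorphism $N\cdot\mathrm{id}-\lambda\circ s\circ\deg$ of $\pp_\Lambda$ vanishes after composition with $\lambda$, and is therefore zero. Now $\theta=s(\rho)$ satisfies (iii).
\end{proof}

\section{Stable decomposition of the complement}\label{sec3}

\subsection{}
Let $\mc A=\{A_x\}_{x\in L}$ be an arrangement of type $(L,a\rho)$ with $a\ge2$. If $\Lambda\subset\Q$ we take $k=\C$. If $\Lambda=\Z_\ell$ we take any algebraically closed $k$ of characteristic $\ne\ell$, and fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$. For a down-set $\Gamma\subset L$ put
$$
U_\Gamma=V-\bigcup_{y\notin\Gamma}A_y .
$$
The assignment $\Gamma\mapsto U_\Gamma$ preserves unions and intersections.

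Let $U$ be the complement of a closed subset of codimension $\ge2$ in an affine space. For $\Lambda\subset\Q$ let $\Pi(U)$ be the localization of $U(\C)$. For $\Lambda=\Z_\ell$ let $\Pi(U)$ be the \emph{$\ell$-adic homotopy type}, that is, the limit of the $\ell$-profinite \'etale homotopy type. The latter is simply connected by purity, and has finite-dimensional mod $\ell$ cohomology. It follows that $\Pi(U)$ is a simply connected $\ell$-complete space whose $\Z/\ell^j$-cochain algebra is naturally the \'etale one (\cite{AM}, \cite[\S3]{DAG}). In both cases the Mayer--Vietoris and K\"unneth theorems hold for $\Pi$. We set $\Pi(\emptyset)=\emptyset$.

A \emph{model} of $\mc A$ is a CW complex $Z=Z_L$ with subcomplexes $Z_\Gamma$, compatible with unions and intersections, and with natural maps $Z_\Gamma\to\Pi(U_\Gamma)$ which are equivalences after localization. To obtain one, represent $w\mapsto\Pi(U_{[0,w]})$ by a strict diagram and let $Z_\Gamma$ be its Bousfield--Kan homotopy colimit over $\Gamma$. Every model is recovered in the same way from its diagram $w\mapsto Z_{[0,w]}$. So any two models are joined by a zigzag of maps which are local equivalences on all $Z_\Gamma$. We put
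$$
X_x=Z_{\{w;\,w\wedge x=0\}},\qquad T_x=Z/Z_{\{w;\,w\not\ge x\}} .
$$
Thus $X_x$ represents $V-\bigcup_{0<y\le x}A_y$, and $X_1$ represents $M(\mc A)$. The pointed space $T_x$ represents $V/(V-A_x)$, and $T_0=Z_+$.

\subsection{}\label{Rdef}
Represent $\Sph$ by a commutative orthogonal ring spectrum which is a positive $\Omega$-spectrum, and let $R_x=F(T_x,\Sph)$ be the function spectrum. The quotient maps give maps $R_x\to R_y$ for $y\le x$. The diagonal of $Z$ induces $T_{x\vee y}\to T_x\wedge T_y$, hence products
$$
R_x\wedge R_y\to R_{x\vee y}
$$
which are strictly natural, associative and commutative. The functor from orthogonal spectra to the $\infty$-category of spectra is lax symmetric monoidal \cite[Theorem A.7]{NS}, so strict algebras give algebras in our sense.

The spectrum $R_x$ is a local sphere $\Sph^{-2a\rho(x)}$, oriented by the Thom class of $A_x$. The product of the Thom classes of transverse subspaces is the Thom class of their intersection. Hence $R$ is a Thom algebra of degree $a\rho$. We denote its class by $t(\mc A)\in\Th(\Lambda)$.

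\begin{lemma}\label{power}
Let $\mc A$ be an arrangement of type $(L,\rho)$. There is $t\in\Th(\Lambda)$ of degree $\rho$ such that $t(\mc A^m)=mt$ for all $m\ge2$.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be models of $\mc A^m$ and $\mc A^n$, with $m,n\ge2$. By the K\"unneth and Mayer--Vietoris theorems, $Z\times Z'$ with the subcomplexes
$$
\bigcup_{w\wedge w'\in\Gamma}Z_{[0,w]}\times Z'_{[0,w']}
$$
is a model of $\mc A^{m+n}$. Its Thom spaces are the $T_x\wedge T'_x$, compatibly with diagonals and Thom classes. So the classes $t_m=t(\mc A^m)$ satisfy $t_{m+n}=t_m+t_n$. Put $t=t_3-t_2$. From $3t_2=t_6=2t_3$ we get $t_2=2t$ and $t_3=3t$, and the claim follows.
\end{proof}

\subsection{}\label{numbers}
From now on $a$ is large, and $c=2a\ge4$. For $x\in L^+$ we put
$$
u(x)=(c-2)\rho(x)+1,\qquad
b(x)=\begin{cases}(c-1)\rho(x)&\text{if $(L,\rho)$ is geometric,}\\ c\rho(x)-1&\text{otherwise.}\end{cases}
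$$
Largeness gives the first of the inequalities
\begin{equation}\label{ineq}
b(x)\le u(x)+c-2,\qquad b(y)<u(x)\quad\text{for }0<y<x .
\end{equation}
The second follows from it, because $b(y)\le b(x)-c+1$.

Writing $|\cdot|$ for order complexes, we set
$$
W_x=|[0,x]|\big/\big(|(0,x]|\cup|[0,x)|\big).
$$
Its cells are the strict chains from $0$ to $x$, and their dimensions lie between $1$ and $\rho(x)$. In the geometric case its reduced homology is free and concentrated in degree $\rho(x)$ \cite{F}. For $\sigma\in D(x)$ the join map $\prod_{y\in\sigma}[0,y]\to[0,x]$ sends only the least element to $0$ and, by a count of ranks, only the greatest element to $x$. So it induces a map $\bigwedge_{y\in\sigma}W_y\to W_x$, and $W$ is a $\mc D$-algebra in pointed spaces.

For a Thom algebra $R$ we consider the $\mc D$-algebra $G=R\otimes W$ in local spectra. Let $E(R)$ be the image of $G$ under the left adjoint of the restriction from $\mc O$-algebras to $\mc D$-algebras.

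\begin{definition}
An $\mc O$-algebra $E$ in local spectra is \emph{admissible} if, for all $x\in L^+$, the spectrum $E_x$ has degrees in $[0,b(x)]$ and $Q_xE$ has degrees $\ge u(x)$.
\end{definition}

\begin{lemma}\label{admissible}
Let $R$ be a Thom algebra of degree $a\rho$. Then $G_x$ has degrees in $[(c-1)\rho(x),b(x)]$, and $Q_xG$ has degrees $\ge u(x)$. The algebra $E(R)$ is admissible, and
\begin{equation}\label{sum}
E(R)_x=\Sph\oplus\bigoplus_{0<y\le x}G_y .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the description of $W_x$. Hence $G_\sigma$ has degrees $\ge(c-1)\rho(x)$ for all $\sigma\in D(x)$. By \eqref{dimD}, $Q_xG$ is built from suspensions $\Sigma^pG_\sigma$ with $p\le\rho(x)-1$. So it has degrees $\ge u(x)$.

The left adjoint is an operadic left Kan extension \cite[\S3.1.3]{HA}. Thus $E(R)_x$ is the colimit of the $G_\sigma$ over the disjoint union $\coprod_{y\le x}D(y)$, which gives \eqref{sum}. Taking tensor products, we see that $\sigma\mapsto E(R)_\sigma$ is the left Kan extension of $\sigma\mapsto G_\sigma$ along $\coprod_yD(y)\to P$. Therefore $\partial_xE(R)$ is the colimit of the $G_\sigma$ over the complement of the element $x$ in $\coprod_{y\le x}D(y)$. It follows that $Q_xE(R)=Q_xG$.
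\end{proof}

\subsection{}
For a space $Y$ we write $\Sph[Y]$ for the localization of $\Sigma^\infty_+Y$, and $C(Y)$ for the $E_\infty$-ring $F(Y_+,\Sph)$. The spaces $X_x$ of a model form a contravariant diagram on $L^+$. So the $C(X_x)$ form an $\mc O$-algebra $C(X)$.

\begin{proposition}\label{splitting}
Let $\mc A$ be of type $(L,a\rho)$ with $a$ large, and let $R$ be its Thom algebra. Then $C(X)\simeq E(R)$ as $\mc O$-algebras.
\end{proposition}

\begin{proof}
We first resolve $C(X_x)$. Let $B_x$ be the realization of the simplicial orthogonal spectrum
$$
p\mapsto\bigvee_{x\ge y_0\ge\dots\ge y_p=0}R_{y_0},
$$
which is the quotient of the bar construction of $R$ on $[0,x]$ by the one on $(0,x]$. The termwise join of chains and the products of \ref{Rdef} make $B$ a functor from $L$ to commutative orthogonal ring spectra. For $0<y\le x$ the composite $R_y\to R_0\to C(X_x)$ is strictly trivial. So we have natural ring maps $B_x\to C(X_x)$.

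These maps are equivalences. Indeed, $B_x$ is the cofibre of $\hocolim_{(0,x]}R_y\to R_0$, so we must show that
$$
\hocolim_{y\in(0,x]}R_y\to F(Z/X_x,\Sph)
$$
is an equivalence. Filter $Z$ by subcomplexes $Z_\Gamma$, adding one element $w$ at a time. On the layer $Z_{[0,w]}/Z_{[0,w)}$ the diagram on the left is constant on $(0,x\wedge w]$ and trivial elsewhere. This poset is contractible if $x\wedge w\ne0$ and empty otherwise. That agrees with the right side.

The $B_y$ with $y<x$ are subobjects of $B_x$, and $B_y\cap B_z=B_{y\wedge z}$. Their union consists of the chains with $y_0<x$, and the quotient by it is a map
$$
q_x\colon B_x\to R_x\wedge W_x=G_x .
$$
If $\sigma\in D(x)$ and a member of $\sigma$ is replaced by a smaller element, the join is $<x$. Hence $q$ is a strict map of $\mc D$-algebras.

We construct a section of $q$ as a map of $\mc D$-algebras. By Lemma \ref{extension}, extending a section to a new colour $x$ means finding a diagonal in the square
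$$
\begin{CD}
\partial_xG@>>>B_x\\
@VVV@VV{q_x}V\\
G_x@=G_x .
\end{CD}
$$
The obstruction lies in $\pi_{-1}\hom(Q_xG,\fib q_x)$. The fibre of $q_x$ is built from $\Sph$ and the $G_y$ with $0<y<x$, so it has degrees $<u(x)$ by \eqref{ineq}. As $Q_xG$ has degrees $\ge u(x)$, the obstruction group vanishes.

The section is adjoint to a map of $\mc O$-algebras $E(R)\to B$. For both algebras, the cofibre of the map from the colimit over $[0,x)$ to the value at $x$ is $G_x$; here the value at $0$ is the unit. Our map induces the identity on this cofibre. By induction on $x$ it is an equivalence.
\end{proof}

\section{Desuspension}\label{sec4}

\subsection{}
A \emph{diagram} is a contravariant functor $X$ from $L^+$, or from a down-set in $L^+$, to spaces. Its right Kan extension to $P$ is $X_\sigma=\prod_{y\in\sigma}X_y$. We put
$$
Y_x=\lim_{0<y<x}X_y=\lim_{\sigma<x}X_\sigma,\qquad H_x=\lim_{\sigma<x}\Sph[X_\sigma].
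$$
To extend a diagram to a new maximal element $x$ is to give a space over $Y_x$.

For a contravariant functor $F$ from $P$ to spectra or pointed spaces, the \emph{total fibre} at $\tau$ is the fibre of $F(\tau)\to\lim_{\sigma<\tau}F(\sigma)$. Let $g_\tau$ be the total fibre of $\sigma\mapsto\Sph[X_\sigma]$. Since $P_{\le\tau}$ is a product, we have $g_\tau=\bigotimes_{y\in\tau}g_y$. If the $\Sph[X_y]$ are finite, then $H_x$ is dual to $\partial_xC(X)$ and $g_x$ is dual to $Q_xC(X)$. In that case $g_x$ is $u(x)$-connective when $C(X)$ is admissible.

The stabilization maps $X_\sigma\to\Oi\Sph[X_\sigma]$ induce
$$
\eta_x\colon X_x\to\Phi_x:=Y_x\times_{\Oi H_x}\Oi\Sph[X_x].
$$
A base point in $X_x$ gives compatible base points in all $X_\sigma$ with $\sigma\le x$. The fibre of $\eta_x$ is then the fibre of the map of total fibres
$$
\vartheta_x\colon\fib(X_x\to Y_x)\to\Oi g_x .
$$

\begin{lemma}\label{key}
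Let $X$ be a diagram of simply connected local spaces on $(0,x]$, such that $g_y$ is $u(y)$-connective for $0<y<x$.
\begin{itemize}
\item[(i)] If $g_x$ is $u(x)$-connective, then $\fib\vartheta_x$ is $(u(x)+c-2)$-connective.
\item[(ii)] If $g_x$ is $w$-connective with $c-2\le w<u(x)$, then $\fib\vartheta_x$ is $(w+1)$-connective.
\end{itemize}
\end{lemma}

\begin{proof}
We use the Goodwillie tower of the identity \cite{G,J}. A simply connected pointed space $Y$ is the limit of a natural tower of simply connected spaces $P_nY$, and the connectivity of $Y\to P_nY$ tends to infinity. We have $P_1Y=\Oi\Sigma^\infty Y$, and
$$
\fib(P_nY\to P_{n-1}Y)=\Oi\big((\Delta_n\wedge(\Sigma^\infty Y)^{\wedge n})_{h\Sigma_n}\big),
$$
where the spectrum $\Delta_n$ is a wedge of $(1-n)$-spheres. Localization preserves these fibre sequences and the connectivity estimate. So for local $Y$ we may localize every term.

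Write $\Sph[X_\sigma]=\Sph\oplus F(\sigma)$, using the base points. The total fibres of $F$ are the $g_\tau$ for $\tau\ne\emptyset$, and $0$ at $\emptyset$. For a spectrum $M$ let $\tau_*M$ be the functor with value $M$ at all $\sigma\ge\tau$ and value $0$ elsewhere. Filtering $P_{\le x}$ by down-sets and taking right Kan extensions, we obtain a finite filtration of $F$ with layers $\tau_*g_\tau$, $\tau\ne\emptyset$. Since $P$ is a lattice,
$$
\tau_*M\otimes\tau'_*M'=(\tau\vee\tau')_*(M\otimes M').
$$
The total fibre of $\tau_*M$ at $x$ is $M$ if $\tau=x$, and $0$ otherwise. Hence the total fibre of $F^{\otimes n}$ at $x$ is built from the spectra
\begin{equation}\label{pieces}
g_{\tau_1}\otimes\dots\otimes g_{\tau_n},\qquad\tau_i\ne\emptyset,\quad\tau_1\vee\dots\vee\tau_n=x\ \text{ in }P .
\end{equation}

Let $n\ge2$, and consider the family of all members of all the $\tau_i$, with repetitions. Its join in $L$ is an upper bound of the $\tau_i$ in $P$, so it equals $x$. This family is not transverse: otherwise it would be an upper bound with at least two members, and so strictly below $x$. Therefore the ranks of its members add up to at least $\rho(x)+1$.

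In case (i) it follows that \eqref{pieces} is $((c-2)(\rho(x)+1)+n)$-connective. Finite limits of spectra commute with homotopy orbits, and homotopy orbits preserve connectivity. So for $n\ge2$ the total fibre of the $n$-th layer of the tower is $d$-connective, where
$$
d=(c-2)(\rho(x)+1)+1=u(x)+c-2 .
$$
In case (ii) the same bound holds for the terms with no $\tau_i$ equal to $x$. In the other terms one factor is $w$-connective and the rest are $(c-2)$-connective. After smashing with $\Delta_n$ such a term has connectivity at least $w+(n-1)(c-3)\ge w+1$. In this case we put $d=w+1$.

Total fibres commute with limits, and $\vartheta_x$ is the map of total fibres induced by $X_\sigma\to P_1X_\sigma$. So $\fib\vartheta_x$ is the limit of a tower which starts with a point and has $d$-connective fibres. All stages are $d$-connective and the maps are onto on $\pi_d$. Hence the limit is $d$-connective.
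\end{proof}

\begin{corollary}\label{connected}
Let $X$ be a diagram of simply connected local spaces on $(0,x)$, such that every $g_y$ is $u(y)$-connective. Then $Y_x$ is $(c-1)$-connective.
\end{corollary}

\begin{proof}
By induction $Y_y$ is connected for $0<y<x$. By Lemma \ref{key}(i) the fibres of $X_y\to Y_y$ are $u(y)$-connective, and $u(y)\ge c-1$. The space $Y_x$ is obtained from a point by successive pullbacks of these maps.
\end{proof}

\begin{thm}\label{desuspension}
\begin{itemize}
\item[(i)] Let $X$ and $X'$ be diagrams on $L^+$ such that all $\Sph[X_x]$ and $\Sph[X'_x]$ are finite, and $C(X)$ and $C(X')$ are admissible. Suppose that the $X'_x$ are simply connected and local. Then every map of $\mc O$-algebras $C(X')\to C(X)$ is homotopic to $C(f)$ for a map of diagrams $f\colon X\to X'$.
\item[(ii)] For $\Lambda=\Z$, every admissible $\mc O$-algebra is equivalent to $C(X)$ for a diagram $X$ of simply connected finite complexes.
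\end{itemize}
\end{thm}

\begin{proof}
In both parts we pass from a down-set $\Gamma'$ to $\Gamma=\Gamma'\cup\{x\}$.

(i) Let $\varphi$ be the given map. Suppose that we have $f$ on $\Gamma'$, together with a homotopy $C(f)\simeq\varphi$ of maps in $\Alg_{\Gamma'}$. The extensions of $f$ to $\Gamma$ are the maps $X_x\to X'_x$ over $Y'_x$. By Lemma \ref{extension} and duality, the extensions of $C(f)$ are the maps $\Sph[X_x]\to\Sph[X'_x]$ over $H'_x$. By adjunction these are the maps $X_x\to\Phi'_x$ over $Y'_x$. Under these identifications the functor $C$ is composition with $\eta'_x$. The map $\varphi$ and the homotopy give a map $X_x\to\Phi'_x$ over $Y'_x$. A lift of it through $\eta'_x$ extends both $f$ and the homotopy.

The space $\Phi'_x$ is simply connected, by Corollary \ref{connected} and because its fibres over $Y'_x$ are torsors under $\Oi g'_x$. So the obstructions to a lift lie in the untwisted groups $H^{n+1}(X_x;\pi_n\fib\eta'_x)$. The coefficient groups are local. By Lemma \ref{key}(i) and \eqref{ineq} they vanish for $n<b(x)$. For $n\ge b(x)$ the cohomology vanishes, since $\Sph[X_x]$ is built from local spheres of dimension $\le b(x)$. Thus the lift exists.

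(ii) Let $E$ be admissible, and suppose that we have $X$ on $\Gamma'$ with an equivalence $C(X)\simeq E$ in $\Alg_{\Gamma'}$. The dual of $\partial_xE\to E_x$ is a map $E_x^\vee\to H_x$ whose fibre $g$ is $u(x)$-connective. By Lemma \ref{extension} we have to find a simply connected finite complex $K$ over $Y_x$ and an equivalence $\Sph[K]\simeq E_x^\vee$ over $H_x$.

Consider
$$
\Psi=Y_x\times_{\Oi H_x}\Oi E_x^\vee .
$$
This space is $(c-1)$-connective by Corollary \ref{connected}. Provisionally extend the diagram by $X_x=\Psi$. The second projection is adjoint to a map $e\colon\Sph[\Psi]\to E_x^\vee$ over $H_x$, which induces $\varepsilon\colon g_x\to g$ on fibres. The map $\vartheta_x\colon\Oi g\to\Oi g_x$ satisfies $\Oi\varepsilon\circ\vartheta_x\simeq\mathrm{id}$.

After splitting off $\Sph$, both $\Sph[\Psi]$ and $H_x$ are $(c-1)$-connective; for $H_x$ this holds because it is built from the $g_\tau$ with $\tau<x$. So $g_x$ is $(c-2)$-connective. If it is $w$-connective with $c-2\le w<u(x)$, then $\vartheta_x$ is onto on $\pi_w$ by Lemma \ref{key}(ii), and so $\pi_wg_x=0$. We conclude that $g_x$ is $u(x)$-connective.

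Now Lemma \ref{key}(i) and \eqref{ineq} show that $\vartheta_x$ is onto on $\pi_i$ for $i\le b(x)$. Hence $\varepsilon$ is bijective on $\pi_i$ for $i\le b(x)$, and onto for all $i$. So $\fib e=\fib\varepsilon$ is $(b(x)+1)$-connective, and $e$ is bijective on homology in degrees $\le b(x)$.

A homology decomposition of $\Psi$ \cite[\S4.H]{Ha} gives a map $K\to\Psi$ which is bijective on homology in degrees $\le b(x)$, where $K$ is simply connected and has no homology above $b(x)$. Since $E_x^\vee$ has no homology above $b(x)$ either, $\Sph[K]\to E_x^\vee$ is an equivalence. The homology of $K$ is finitely generated, so $K$ may be taken finite. We set $X_x=K$.
\end{proof}

\section{Homotopy type}\label{sec5}

\subsection{}\label{compare}
Let $\mc B$ be an arrangement of type $(L,a\rho)$ with $a$ large, and let $R$ be a Thom algebra in the class $t(\mc B)$. Let $X'$ be the localization of the diagram of a model of $\mc B$, so that $X'_1=\Pi(M(\mc B))$. The spectra $\Sph[X'_x]$ are finite, since they are connective and have finitely generated total homology (with coefficients in $\Lambda$, respectively $\Z/\ell$).

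Suppose that $X$ is any diagram with finite $\Sph[X_x]$ and $C(X)\simeq E(R)$. By Proposition \ref{splitting} we have $C(X')\simeq C(X)$, and by Lemma \ref{admissible} these algebras are admissible. Theorem \ref{desuspension}(i) gives a map $X\to X'$ which induces equivalences $\Sph[X_x]\to\Sph[X'_x]$. Hence $X'$ is the localization of the diagram $X$. In particular, $\Pi(M(\mc B))$ is the localization of $X_1$.

\subsection{Proof of (iv)}
By \ref{compare}, two arrangements with the same class in $\Th(\Lambda)$ have equivalent spaces $\Pi(M(\mc B))$, even if their ground fields differ. For $\Lambda=\Z$ the classes of degree $a\rho$ form a torsor under $J(L,\rho)$, and Proposition \ref{torsion}(i) gives the first claim. The group $\pi_i^s$ has no $p$-torsion for $0<i<2p-3$ \cite{Se}. So the primes dividing $N(r)$ are at most $(r+1)/2$, and the other two claims follow from Proposition \ref{torsion}(ii).

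\subsection{Proof of (i) and (ii)}
Write $m=N(r)m'$. Let $R$ be a Thom algebra over $\Z$ in the class $m'\theta$, with $\theta$ as in Proposition \ref{torsion}(iii). It has degree $m\rho$. By Lemma \ref{admissible} and Theorem \ref{desuspension}(ii), with $a=m$, there is a diagram $K$ of simply connected finite complexes such that $C(K)\simeq E(R)$. We define $K_m(L,\rho)$ to be its value at $1\in L$. No arrangement has been used so far.

Let $\mc A$ be an arrangement of type $(L,\rho)$. By Lemma \ref{power} and Proposition \ref{torsion}(iii), the class $t(\mc A^m)=m'N(r)t$ is the image of $m'\theta$ in $\Th(\Lambda)$. The construction $E(-)$ commutes with localization, so \ref{compare} applies to $X=K$. Taking $\Lambda=\Z$ gives (i), and taking $\Lambda=\Z_\ell$ gives (ii).

\subsection{Proof of (iii)}
We compute the cohomology ring for arbitrary $(L,\rho)$. From \eqref{sum} and the orientations of $R$ we get
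\begin{equation}\label{cohomology}
\tilde H^p(K_m(L,\rho);\Z)=\bigoplus_{x\in L^+}\tilde H_{2m\rho(x)-p}(W_x;\Z).
\end{equation}
The summand for $x$ is pulled back from the value $K(x)$ of the diagram. So the product of the summands for $x$ and $y$ can be computed in $K(x\vee y)$.

If $x$ and $y$ are transverse, this product is the operation $(x,y)\to x\vee y$ of the algebra $E(R)$. It is therefore induced by $W_x\wedge W_y\to W_{x\vee y}$. Otherwise the product has degree at least $(c-1)(\rho(x\vee y)+1)$. This exceeds $b(x\vee y)$ because $c>r$, so the product vanishes.

For a geometric lattice the result is the sum of the groups $\tilde H_{\rho(x)}(W_x)$ with the shuffle product of chains. This is the Orlik--Solomon algebra \cite{OS}, with its degrees multiplied by $2m-1$. The proof of the Theorem is complete.

\subsection{}
Finally, $24$ divides $e_{4j-1}$ for all $j\ge1$ \cite{Ad}. So for $r\ge4$ we have $N(r)\ge4\cdot24^{\lfloor(r-1)/4\rfloor}\ge r$. For $r=3$, every positive even $m$ satisfies $2m>r$. This justifies the remark on largeness after the Theorem, and proves the Corollary.

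\section{Comparison with known results}

\subsection{}
Formula \eqref{cohomology} and the product just described are the formulas of \cite{GM,DGM,dLS,Ch}. The resolution $B$ in Proposition \ref{splitting} is a version for spectra of the complexes used in \cite{DGM,Ch,Y,Za}. Its additive splitting is essentially that of \cite{ZZ}; the point of the proposition is that in large codimension the splitting respects transverse products coherently.

The posets $P$ and $D(x)$ are decomposition posets of the kind studied in \cite{PW}. The argument of Section \ref{sec2} is modelled on Atiyah's proof that the group $J(X)$ is finite \cite{At}. The idea of recovering spaces from their stable diagonals by the calculus of functors is developed in \cite{K,He}. In Lemma \ref{key} submodularity pushes all repeated and non-transverse diagonals out of the relevant range. This is why no Tate constructions appear.

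\subsection{}
Cirici and Horel use Frobenius weights to prove formality results with torsion coefficients for arrangement complements \cite{CH}. Their ranges depend on a field of definition, whereas the bounds above depend only on the rank.

Swartz represents every matroid by an arrangement of homotopy spheres \cite{Sw}, which gives a substitute for the union of the hyperplanes. Substitutes for the complement are constructed in \cite{BZ,CL} from oriented or complex matroids. The complex $K_m(L,\rho)$ needs no such structure. For instance, it exists for the Fano matroid with $m=2$, and its $\ell$-completions for odd $\ell$ come from a variety in characteristic $2$.

\subsection{}
The equivalences of \ref{compare} are equivalences of diagrams, and this extends (i) to complex affine arrangements. Let $\hat{\mc A}$ in $V\oplus\C$ be the cone of an affine arrangement $\mc A$, including the hyperplane at infinity $h$. For $\hat{\mc A}^m$ the map $X_1\to X_h$ represents the projection $M(\hat{\mc A}^m)\to\C^m-\{0\}$. This projection is $\mathrm{GL}_m$-equivariant, hence a fibre bundle, and its fibre over $(1,\dots,1)$ is $M(\mc A^m)$. So for $m$ as in the Theorem applied to $\hat{\mc A}$, the homotopy type of $M(\mc A^m)$ depends only on the type of $\hat{\mc A}$ with $h$ marked.

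\subsection{}
We do not claim that $N(r)$ is optimal for every $r$, or that different classes $t(\mc B)$ always give different homotopy types. The method gives no information on the homeomorphism type of the complement.

\end{document}
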